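\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Two-phase flow with surfactants via chemical potentials]{Local
Well-posedness of a Two-phase Flow Model with Surfactants via Chemical
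Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of local well-posedness for Model C of Garcke, Lam, and
Stinner, in the class of strong solutions introduced by Abels and Chen. With
the two chemical potentials as unknowns, this mixed-order system becomes a
quasilinear evolution equation with self-adjoint principal part. The proof also
shows that the theorem of Abels and Chen is false as stated, because it omits a
compatibility condition on the initial chemical potential. We prove that a
solution in their class exists if and only if this condition holds. Their
theorem on the variant called Model D is recovered in full from the same
abstract lemma.

\vspace{1ex}
\noindent\textbf{Keywords:} Two-phase flows, surfactants, maximal regularity,
entropy variables, compatibility condition\\
\textbf{AMS-Classification:} 35A01, 35A02, 35K59, 35Q35, 76D45
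\end{abstract}
\maketitle

\section{Introduction and main result}

Surfactants collect on the interface between two immiscible fluids and lower
its tension. Diffuse interface models describe such flows by an order
parameter, which allows droplets to split or merge. Garcke, Lam, and Stinner
\cite{GLS} derived three thermodynamically consistent models of this kind.
Their Model C concerns a surfactant that dissolves in both fluids and is
adsorbed instantaneously. For unit density and unit Cahn--Hilliard mobility it
reads
\begin{subequations}\label{C}
\begin{align}
\dt\ve+\Div(\ve\otimes\ve-2\eta(\varphi)D\ve)+\nabla\pi
 &=\Div\big(\sigma(q)(\delta I-\nabla\varphi\otimes\nabla\varphi)\big),
 \qquad \Div\ve=0,\label{Cv}\\
\dt\varphi+\ve\cdot\nabla\varphi&=\Delta\mu,\label{Cphi}\\
\mu&=-\Div(\sigma(q)\nabla\varphi)+k(\varphi,q),\label{Cmu}\\
\dt\beta+\ve\cdot\nabla\beta&=\Div(m\nabla q)\label{Cq}
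\end{align}
\end{subequations}
in $\Omega\times(0,T)$, together with
\begin{equation}\label{BC}
(\ve,\varphi,q)|_{t=0}=(\ve_0,\varphi_0,q_0),\qquad
\ve=0,\quad \dn\varphi=\dn\mu=\dn q=0\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
Here $\ve$ is the velocity, $D\ve$ its symmetric gradient, $\pi$ the pressure,
and $\varphi$ the order parameter. The chemical potentials of $\varphi$ and of
the surfactant are $\mu$ and $q$. The bulk and surface free energies $G_1,G_2$
and $\gamma$ determine
\[
c^{(i)}=(G_i')^{-1}(q),\quad c_\Gamma=(\gamma')^{-1}(q),\quad
g_i(q)=G_i(c^{(i)})-qc^{(i)},\quad \sigma(q)=\gamma(c_\Gamma)-qc_\Gamma .
\]
With a potential $W$, phase fractions $\xi_i$, and mobilities
$M_c^{(i)},M_\Gamma$, the remaining quantities are
\begin{align*}
\delta&=\tfrac12|\nabla\varphi|^2+W(\varphi),&
k&=\sum_{i=1,2}\xi_i'(\varphi)g_i(q)+\sigma(q)W'(\varphi),\\
\beta&=\sum_{i=1,2}\xi_i(\varphi)c^{(i)}+\delta c_\Gamma,&
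m&=\sum_{i=1,2}\xi_i(\varphi)M_c^{(i)}(c^{(i)})+\delta M_\Gamma(c_\Gamma).
\end{align*}

The total surfactant density $\beta$ contains $|\nabla\varphi|^2$. Hence an
equation of order four and one of order two are coupled in their highest
derivatives. Strong solutions of other surfactant models were studied by
Di Primio, Grasselli, and Wu \cite{DGW} and by Grasselli, Ouyang, and Wu
\cite{GOW}. For \eqref{C}, the only existence theorem known to us is that of
Abels and Chen \cite{AC}. They work with the unknowns $(\ve,\varphi,q)$. Their
linear theory uses resolvent estimates, the operator-valued Mikhlin theorem,
the Paley--Wiener theorem, and a lifting of the initial data, and the nonlinear
terms are then estimated one by one in space-time norms. Our aim is to replace
these steps by a change of unknowns and to determine exactly which initial data
are admissible.

\subsection{A Variant of Model C}
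Abels, Garcke, Lam, and Weber \cite{AGLW} proposed a model in which $\beta$
does not depend on $\nabla\varphi$. Following \cite{AC}, we call it Model D:
\begin{equation}\label{D}
\begin{aligned}
\dt(\rho\ve)+\Div(\ve\otimes(\rho\ve+\mathbf J))+\nabla\pi
 &=\Div(2\eta(\varphi)D\ve-\varepsilon\nabla\varphi\otimes\nabla\varphi),
 &\Div\ve&=0,\\
\dt\varphi+\ve\cdot\nabla\varphi&=\Div(m_1(\varphi)\nabla\mu),
 &\mu&=-\varepsilon\Delta\varphi+\tfrac1\varepsilon h(q)W'(\varphi),\\
\dt\beta+\ve\cdot\nabla\beta&=\Div(m_2(\varphi,q)\nabla q),
 &\beta&=\tfrac1\varepsilon f(q)W(\varphi)+g(q).
\end{aligned}
\end{equation}
Here $\varepsilon>0$, the density $\rho=\rho(\varphi)$ is affine,
$\mathbf J=-\rho'm_1\nabla\mu$, and \eqref{BC} is imposed again. Global weak
solutions were constructed in \cite{AGW}. Local strong solutions are treated in
\cite{AC} and, without surfactant, by Abels and Weber \cite{AW}.

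\subsection{Main results}
Function spaces are taken over $\Omega$. We write
$V=(H^2\cap H^1_0)^d\cap L^2_\sigma$, and the subscript $N$ indicates the
condition $\dn u=0$. For $W^4_{p,N}$ it also includes $\dn\Delta u=0$.

\begin{assumption}\label{assC}\leavevmode
\begin{enumerate}[label=(I.\arabic*),leftmargin=*]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^3$.
\item $\eta\in C^2(\R)$ is positive, $W\in C^4(\R)$ is nonnegative, and
$\xi_1,\xi_2\ge0$ are smooth with $\xi_1+\xi_2=1$.
\item $G_i,\gamma\in C^3(\R^+)$ have positive second derivatives, and
$M_c^{(i)},M_\Gamma\in C^2(\R^+)$.
\end{enumerate}
\end{assumption}

Let $\cI$ be the open interval on which $c^{(1)},c^{(2)},c_\Gamma$ are all
defined. For a solution we require that $q$ takes its values in $\cI$. Equation
\eqref{Cphi} with $\dn\mu=0$ is understood in $(H^1)'$, that is, with the weak
Neumann Laplacian, as in \cite{AC}.

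\begin{theorem}[Local well-posedness of Model C]\label{thmC}
Let Assumption \ref{assC} hold, let $4<p<\infty$, and let
\[
\ve_0\in(L^2_\sigma,V)_{1-\frac1p,p},\qquad
\varphi_0\in(H^1,H^3_N)_{1-\frac1p,p},\qquad
q_0\in(L^2,H^2_N)_{1-\frac1p,p}.
\]
Suppose that $q_0\in\cI$, $\sigma(q_0)>0$, and
$m(\varphi_0,\nabla\varphi_0,q_0)>0$ on $\overline\Omega$. If
\begin{equation}\label{CC}
\mu_0:=-\Div(\sigma(q_0)\nabla\varphi_0)+k(\varphi_0,q_0)
\in\big((H^1)',H^3_N\big)_{1-\frac1p,p},
\end{equation}
then for some $T>0$ problem \eqref{C}--\eqref{BC} has exactly one solution with
\begin{equation}\label{class}
\begin{aligned}
\ve&\in W^1_p(0,T;L^2_\sigma)\cap L^p(0,T;V),\\
\varphi&\in W^1_p(0,T;H^1)\cap L^p(0,T;H^3_N)\cap W^2_p(0,T;(H^3_N)'),\\
q&\in W^1_p(0,T;L^2)\cap L^p(0,T;H^2_N).
\end{aligned}
\end{equation}
If \eqref{CC} fails, there is no solution in the class \eqref{class} for any
$T>0$.
\end{theorem}

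\begin{remark}
Theorem 1.2 of \cite{AC} asserts existence and uniqueness in the same class
\eqref{class} for all $\ve_0$ as above, $q_0\in H^2_N$, and $\varphi_0\in H^3_N$
with $|\varphi_0|\le1$. The positivity of $\sigma$ and $m$ at $t=0$ is not
listed there, but it is used in \cite[Section 3.3.1]{AC}. Condition \eqref{CC}
is absent. Thus Theorem \ref{thmC} proves that assertion for all of these data
for which it is true, and it also allows less regular $\varphi_0,q_0$ and drops
the bound on $\varphi_0$. We make no claim about solutions in larger classes
when \eqref{CC} fails.
\end{remark}

\begin{remark}[Counterexample to the statement without \eqref{CC}]
The space in \eqref{CC} is contained in $H^2_N$, see \eqref{emb} below. Let the
mobilities be positive, let $\ve_0=0$, and let $q_0\in\cI$ be a constant with
$\sigma(q_0)>0$. Suppose that $0\in\Omega$ and put $\varphi_0=\chi(x)|x_1|^3$,
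where $\chi\in C_0^\infty(\Omega)$ equals $1$ near $0$ and is chosen so that
$|\varphi_0|\le1$. These data satisfy the hypotheses of
\cite[Theorem 1.2]{AC}. Near the origin,
\[
\mu_0=-6\sigma(q_0)|x_1|+k(\varphi_0,q_0),
\]
and the last term is of class $C^2$. So $\mu_0\notin H^2$, and no solution
\eqref{class} exists. This does not depend on the boundary condition for $\mu$.
Indeed, \eqref{class} implies $\dt\varphi\in C([0,T];L^2)$ and hence
$\Delta\mu_0\in L^2$, whereas here $\Delta\mu_0$ contains a surface measure.

The condition is lost in \cite[Section 3.3.2]{AC}. The linear theory of the
preceding section requires the source in the equation for $\varphi$ to vanish
at $t=0$, and the lifting does not ensure this.
\end{remark}

\begin{assumption}\label{assD}\leavevmode
\begin{enumerate}[label=(II.\arabic*),leftmargin=*]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^4$.
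\item $\eta,m_1,m_2,W,f,g,h$ are of class $C^5$, with $\eta,m_1,m_2>0$,
$W\ge0$, $f'\ge0$, and $g'\ge c_g>0$.
\item $\rho$ is affine and positive on $[-1,1]$.
\end{enumerate}
\end{assumption}

The next statement contains \cite[Theorem 1.5]{AC} and needs no further
hypothesis.

\begin{theorem}[Local well-posedness of Model D]\label{thmD}
Let Assumption \ref{assD} hold and let $5<p\le6$. Let
$\ve_0\in(H^1_0)^d\cap L^2_\sigma$,
$q_0\in(L^p,W^2_{p,N})_{1-1/p,p}$, and
$\varphi_0\in(L^p,W^4_{p,N})_{1-1/p,p}$ with $|\varphi_0|\le1$. Then for some
$T>0$ problem \eqref{D}, \eqref{BC} has exactly one solution with
\begin{gather*}
\ve\in W^1_2(0,T;L^2_\sigma)\cap L^2(0,T;V),\\
\varphi\in W^1_p(0,T;L^p)\cap L^p(0,T;W^4_{p,N}),\qquad
q\in W^1_p(0,T;L^p)\cap L^p(0,T;W^2_{p,N}).
\end{gather*}
\end{theorem}

\noindent\textbf{Structure of the proofs.}
The potentials $(\mu,q)$ are the derivatives of a free energy with respect to
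the conserved quantities $(\varphi,\beta)$. Therefore
$\dt(\mu,q)=S\,\dt(\varphi,\beta)$ with a symmetric operator $S$, which becomes
positive after a lower-order shift of $\mu$. Inserting the two balance laws
gives an equation for $(\mu,q)$ with principal part $SB$, where $B$ is the
diagonal diffusion operator. This product is self-adjoint for the inner product
defined by $S^{-1}$, so the different orders cause no difficulty. Condition
\eqref{CC} says that $\mu_0$ lies in the trace space of this equation.

Symmetrization by entropy variables is a classical idea, see Friedrichs and Lax
\cite{FL}. It was combined with maximal regularity for multicomponent fluids by
Piasecki, Shibata, and Zatorska \cite{PSZ} and by Bothe and Druet \cite{BD}.
There the change of variables is pointwise, while ours involves an elliptic
problem. The symmetry of $S$ is also the source of the cancellation that Abels
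and Chen found in their resolvent estimate. A weighted inner product was used
for the Stokes system with variable density in \cite{AW}. The fixed-point lemma
is that of Cl\'ement and Li \cite{CL}.

Section \ref{sec:prelim} collects standard tools. Theorem \ref{thmC} is proved
in Section \ref{sec:C} and Theorem \ref{thmD} in Section \ref{sec:D}. No result
of \cite{AC} is used.

\section{Notation and Preliminaries}\label{sec:prelim}

\textbf{Maximal regularity.}
For densely embedded Banach spaces $X_1\hookrightarrow X_0$ and $1<p<\infty$
put
\[
\E^p_T(X_0,X_1)=W^1_p(0,T;X_0)\cap L^p(0,T;X_1),\qquad
X_\gamma=(X_0,X_1)_{1-1/p,p}.
\]
By the trace theorem \cite[Section III.4.10]{Am}, $\E^p_T(X_0,X_1)$ embeds into
$C([0,T];X_\gamma)$, and $u\mapsto u(0)$ maps it onto $X_\gamma$. An operator
$A\in\cL(X_1,X_0)$ has \emph{maximal $L^p$-regularity} if
$u\mapsto(\dt u+Au,u(0))$ is an isomorphism from $\E^p_T(X_0,X_1)$ onto
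$L^p(0,T;X_0)\times X_\gamma$ for every $T<\infty$. For functions with
$u(0)=0$, the constants in the embedding and in the estimate of the solution
are uniform in $T\le1$, as extension by zero shows. We use de Simon's theorem
\cite{dS}: \emph{if $X_0$ is a Hilbert space and $-A$, with domain $X_1$,
generates an analytic semigroup, then $A$ has maximal $L^p$-regularity for all
$1<p<\infty$.}

The following lemma is due to Cl\'ement and Li \cite{CL}, see also
\cite[Theorem 2.1]{KPW}. We recall its proof because Model D requires two
different time exponents.

\begin{lemma}\label{lem:CL}
For $j=1,2$ let $X_1^j\hookrightarrow X_0^j$ densely and $1<p_j<\infty$. Let
$\E_T$, $\mathbb F_T$, $X_\gamma$ be the products over $j$ of
$\E^{p_j}_T(X_0^j,X_1^j)$, $L^{p_j}(0,T;X_0^j)$,
$(X_0^j,X_1^j)_{1-1/p_j,p_j}$, respectively. Let $O\subset X_\gamma$ be open,
and let $A_j\colon O\to\cL(X_1^j,X_0^j)$ and $F_j\colon O\to X_0^j$ be locally
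Lipschitz. Suppose that $A_j(U)$ has maximal $L^{p_j}$-regularity for all
$U\in O$. Put $A=\operatorname{diag}(A_1,A_2)$ and $F=(F_1,F_2)$. Then for
every $U_0\in O$ the problem
\begin{equation}\label{QL}
\dt U+A(U)U=F(U),\qquad U(0)=U_0,
\end{equation}
has a solution in $\E_T\cap C([0,T];O)$ for some $T>0$. Two such solutions
agree on their common interval.
\end{lemma}

\begin{proof}
Let $A_0=A(U_0)$, and let $U_*$ solve $\dt U_*+A_0U_*=0$, $U_*(0)=U_0$. On the
set $\mathbb B=\{U\in\E_T: U(0)=U_0,\ \|U-U_*\|_{\E_T}\le R\}$ we have
\[
\|U-U_0\|_{C([0,T];X_\gamma)}+\|U\|_{\E_T}\le CR+o(1)\qquad(T\to0).
\]
Put $N(U)=(A_0-A(U))U+F(U)$. Then $\|N(U_*)\|_{\mathbb F_T}\to0$ as $T\to0$,
and
\[
N(U)-N(\tilde U)=(A_0-A(U))(U-\tilde U)+(A(\tilde U)-A(U))\tilde U
 +F(U)-F(\tilde U).
\]
For small $R$ and $T$ it follows that $N\colon\mathbb B\to\mathbb F_T$ has
Lipschitz constant at most $C(R+o(1)+T^{1/p_1}+T^{1/p_2})$. Fix $R$ small. For
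all small $T$ the map $U\mapsto U_*+(\dt+A_0)^{-1}N(U)$, where the inverse is
taken with zero initial value, is $\frac12$-Lipschitz and moves $U_*$ by at
most $R/2$. So it has a unique fixed point in $\mathbb B$. Every solution
belongs to $\mathbb B$ once $T$ is small enough. Hence two solutions agree near
$t=0$, and the same argument applies at the last time up to which they agree.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $Y$ be a Hilbert space and let $X_1\hookrightarrow Y'$ densely. Let
$S\in\cL(Y,Y')$ be symmetric and coercive. Let $B\colon X_1\to Y$ be an
isomorphism such that the form $\langle y,Bx\rangle$ on $X_1$ is symmetric and
nonnegative. Then $-SB$ generates an analytic semigroup on $Y'$, and $SB$ has
maximal $L^p$-regularity.
\end{lemma}

\begin{proof}
The formula $(x,y)_*=\langle y,S^{-1}x\rangle$ defines an equivalent inner
product on $Y'$, and $(SBx,y)_*=\langle y,Bx\rangle$. Thus $SB$ is densely
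defined, symmetric, nonnegative, and onto. It is therefore self-adjoint, and
the spectral theorem and de Simon's theorem apply.
\end{proof}

\textbf{Elliptic operators and embeddings.}
Let $\Omega$ be of class $C^3$, let $\PP$ be the Helmholtz projection, and put
$\Lambda=1-\Delta_N$, where $\Delta_N$ is the Neumann Laplacian. Then $\Lambda$
is an isomorphism $H^1\to(H^1)'$, $H^3_N\to H^1$, and $W^2_{s,N}\to L^s$ for
$1<s<\infty$, see \cite[Chapter 2]{Gr}. Given $p>4$, fix $r\in(3,6)$ with
$3(\frac12-\frac1r)<1-\frac2p$. Then
\begin{equation}\label{emb}
(L^2,H^2)_{1-\frac1p,p}\hookrightarrow W^1_r,\qquad
(H^1,H^3_N)_{1-\frac1p,p}\hookrightarrow W^2_{r,N},\qquad
\big((H^1)',H^3_N\big)_{1-\frac1p,p}\hookrightarrow H^2_N .
\end{equation}
The first embedding is the Sobolev embedding of $B^{2-2/p}_{2,p}$, and the
second follows by applying it to $u$ and $\nabla u$. The third holds because
$(H^1)'$, $H^2_N$, $H^3_N$ correspond to the powers $-\frac12$, $1$, $\frac32$
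of $\Lambda$, and $1-\frac1p>\frac34$.

Since $r>3$, the space $W^1_r\subset C(\overline\Omega)$ is a Banach algebra,
and $W^1_r\cdot H^1\subset H^1$. Composition with a $C^2$ function $G$ of
several variables is a $C^1$ map on $W^1_r$, wherever it is defined. Indeed,
$u\mapsto G'(u)$ is continuous in $W^1_r$ by the chain rule, and
$G(u+z)-G(u)=\int_0^1G'(u+sz)z\,ds$.

\begin{lemma}\label{lem:ell}
Let $a\in W^1_r$ be positive on $\overline\Omega$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $s\in\{2,r\}$, the map $u\mapsto-\Div(a\nabla u)$ from $W^2_{s,N}$ to
$L^s$ is Fredholm of index zero.
\item If $a\in C^1(\overline\Omega)$, then $\ve\mapsto-\PP\Div(2aD\ve)$ is an
isomorphism $V\to L^2_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map differs from the isomorphism $a\Lambda$ by
$u\mapsto-au-\nabla a\cdot\nabla u$. This operator is compact, because the
embeddings $W^1_r\subset L^\infty$ and $H^1\subset L^{2r/(r-2)}$ are compact.

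(ii) Let $\mathbf f\in L^2_\sigma$. Korn's inequality and the Lax--Milgram
lemma give a unique solenoidal $\ve\in(H^1_0)^d$ with
$-\Div(2aD\ve)+\nabla\pi=\mathbf f$ for some $\pi\in L^2$. Following a
well-known device, we divide by $a$:
\[
-\Delta\ve+\nabla(\pi/a)
=a^{-1}(\mathbf f+2D\ve\,\nabla a)+\pi\nabla(1/a)\in L^2 .
\]
A weak solution of the Stokes system with right-hand side in $L^2$ and zero
boundary values belongs to $H^2$, see \cite[Section III.2]{So}. Hence
$\ve\in V$.
\end{proof}

\section{The local well-posedness of Model C}\label{sec:C}

\subsection{Proof of Theorem \ref{thmC}}\label{sec:proofC}
We first introduce the new unknowns. Put
\[
Y=H^1\times L^2,\qquad Y'=(H^1)'\times L^2,\qquad
Z=\{(\varphi,q)\in W^2_{r,N}\times W^1_r: q(\overline\Omega)\subset\cI\}.
\]
For $(\varphi,q)\in Z$ and a constant $\lambda\ge0$, define $\mu$ by
\eqref{Cmu} and set
\[
\nu=\mu+\lambda\Lambda^{-1}\varphi\in L^r .
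\]
This shift will compensate for the nonconvexity of $W$. Since
$\Lambda^{-1}\varphi\in H^3_N$, it does not affect \eqref{CC}.

The definitions give $g_i'=-c^{(i)}$ and $\sigma'=-c_\Gamma$. As functions of
$(\varphi,\nabla\varphi,q)$, the quantities $\sigma,k,\beta,m$ are therefore of
class $C^2$, and
\[
\beta_\varphi=-k_q,\qquad
\beta_{\nabla\varphi}=-\sigma'(q)\nabla\varphi,\qquad
\alpha:=\beta_q=\sum_{i=1,2}\xi_i\,(c^{(i)})'+\delta c_\Gamma'>0 .
\]
Define $\ell\in\cL(H^1,L^2)$ and $K\in\cL(H^1,(H^1)')$ by
\[
\ell a=-\sigma'(q)\nabla\varphi\cdot\nabla a-k_qa,\qquad
\langle Ka,\tilde a\rangle=\int_\Omega\big(\sigma(q)\nabla a\cdot\nabla\tilde a
+k_\varphi a\tilde a+\lambda(\Lambda^{-1}a)\tilde a\big)\,dx .
\]
The weak form of \eqref{Cmu} is
$\langle\mu,\tilde a\rangle
=\int_\Omega(\sigma(q)\nabla\varphi\cdot\nabla\tilde a+k\tilde a)\,dx$.
Hence a variation $(\dot\varphi,\dot q)$ produces the variations
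\begin{equation}\label{var}
\dot\beta=\alpha\dot q+\ell\dot\varphi,\qquad
\langle\dot\nu,\tilde a\rangle=\langle K\dot\varphi,\tilde a\rangle
-\int_\Omega\dot q\,\ell\tilde a\,dx\quad(\tilde a\in H^1).
\end{equation}
The same operator $\ell$ occurs in both formulas. This leads to the symmetric
operator $S=S(\varphi,q)\in\cL(Y,Y')$ given by
\begin{equation}\label{S}
\langle S(a,b),(\tilde a,\tilde b)\rangle=\langle Ka,\tilde a\rangle
+\int_\Omega\frac{(b-\ell a)(\tilde b-\ell\tilde a)}{\alpha}\,dx .
\end{equation}
If $K$ is coercive, then $\langle S(a,b),(a,b)\rangle$ controls
$\|a\|_{H^1}^2+\|b-\ell a\|_{L^2}^2$, so $S$ is coercive too.

\begin{lemma}\label{lem:chain}
Let $(\varphi,q)\in C([0,T];Z)\cap W^1_p(0,T;Y)$. Then
$\beta\in W^1_p(0,T;L^2)$, $\nu\in W^1_p(0,T;(H^1)')$, and
\begin{equation}\label{key}
\dt(\nu,q)=S(\varphi,q)\,\dt(\varphi,\beta)\qquad\text{for a.e. }t .
\end{equation}
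\end{lemma}

\begin{proof}
The functions $\varphi,\nabla\varphi,q$ are continuous on
$\overline\Omega\times[0,T]$ and belong to $W^1_p(0,T;L^2)$. By the Sobolev
chain rule, $\beta$, $k$, and $\sigma(q)\nabla\varphi$ belong to
$W^1_p(0,T;L^2)$, and \eqref{var} holds for the time derivatives. For
$(a,b)=\dt(\varphi,\beta)$ the first formula gives $(b-\ell a)/\alpha=\dt q$.
By the second, the right-hand side of \eqref{S} equals
$\langle\dt\nu,\tilde a\rangle+\int_\Omega\dt q\,\tilde b\,dx$.
\end{proof}

By \eqref{emb} we have $(\varphi_0,q_0)\in Z$. Near this point, $\varphi$ can
be recovered from $(\nu,q)$.

\begin{lemma}\label{lem:chart}
For sufficiently large $\lambda$, the map $(\varphi,q)\mapsto(\nu,q)$ is a
$C^1$-diffeomorphism from a neighborhood $\cU\subset Z$ of $(\varphi_0,q_0)$
onto an open ball $\cV\subset L^r\times W^1_r$. On $\cU$, the functions
$\sigma(q)$ and $m$ are positive and $K$ is coercive. The inverse
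$\varphi=\Phi(\nu,q)$ satisfies
\begin{equation}\label{weakLip}
\|\Phi(w)-\Phi(\tilde w)\|_{H^1}\le C\|w-\tilde w\|_{Y'}
\qquad(w,\tilde w\in\cV).
\end{equation}
\end{lemma}

\begin{proof}
At $(\varphi_0,q_0)$ there is $c>0$ with
\[
\langle Ka,a\rangle\ge c\|a\|_{H^1}^2-C\|a\|_{L^2}^2+\lambda\|a\|_{(H^1)'}^2 .
\]
Since $\|a\|_{L^2}^2\le\|a\|_{H^1}\|a\|_{(H^1)'}$, the operator $K$ is coercive
for large $\lambda$. The map $(\varphi,q)\mapsto\nu$ is $C^1$ from $Z$ to
$L^r$, and its derivative with respect to $\varphi$ is the restriction of $K$
to $W^2_{r,N}$. By Lemma \ref{lem:ell}(i), this restriction is Fredholm of
index zero. It is injective, hence invertible, and the inverse function theorem
applies.

Take the ball $\cV$ so small that, on its preimage $\cU$, the functions
$\sigma(q)$ and $m$ are positive, $K$ is uniformly coercive, and $\ell$ is
uniformly bounded. For $\dot\varphi=\Phi'(w)(\dot\nu,\dot q)$, testing
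\eqref{var} with $\tilde a=\dot\varphi$ gives
$\|\dot\varphi\|_{H^1}\le C\|(\dot\nu,\dot q)\|_{Y'}$. Integration along the
segment from $\tilde w$ to $w$ yields \eqref{weakLip}.
\end{proof}

Fix such a $\lambda$. Since $\Lambda\nu=\mu-\Delta\mu+\lambda\varphi$, the
equations \eqref{Cphi} and \eqref{Cq} can be written as
\begin{equation}\label{bal}
\dt(\varphi,\beta)+B(\nu,q)=\mathbf g,
\end{equation}
where
\[
B=\operatorname{diag}\big(\Lambda,\ 1-\Div(m\nabla\,\cdot\,)\big),\qquad
\mathbf g=\big(\mu+\lambda\varphi-\ve\cdot\nabla\varphi,\
q-\ve\cdot\nabla\beta\big).
\]
Applying $S$ and using \eqref{key}, we arrive at
\begin{equation}\label{new}
\dt(\nu,q)+SB(\nu,q)=S\mathbf g .
\end{equation}
Together with the projected equation \eqref{Cv}, this is \eqref{QL} for
$U=(\ve,\nu,q)$, with $p_1=p_2=p$ and
\begin{align*}
(X_0^1,X_1^1)&=(L^2_\sigma,V),&
A_1(U)&=-\PP\Div(2\eta(\varphi)D\,\cdot\,),&
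F_1(U)&=\PP\Div\mathbf T,\\
(X_0^2,X_1^2)&=(Y',H^3_N\times H^2_N),&
A_2(U)&=SB,&
F_2(U)&=S\mathbf g .
\end{align*}
Here
$\mathbf T=\sigma(q)(\delta I-\nabla\varphi\otimes\nabla\varphi)-\ve\otimes\ve$,
and all coefficients are evaluated with $\varphi=\Phi(\nu,q)$ and
$\mu=\nu-\lambda\Lambda^{-1}\varphi$. By \eqref{emb},
\begin{equation}\label{Xg}
X_\gamma\hookrightarrow(W^1_r)^d\times H^2_N\times W^1_r .
\end{equation}
Since $H^2_N\subset L^r$, the set $O=\{U\in X_\gamma:(\nu,q)\in\cV\}$ is open.
The hypotheses of Lemma \ref{lem:CL} are the following two propositions, which
are proved in Sections \ref{sec:lip} and \ref{sec:lin}.

\begin{proposition}\label{prop:lip}
The maps $A_j\colon O\to\cL(X_1^j,X_0^j)$ and $F_j\colon O\to X_0^j$ are
locally Lipschitz.
\end{proposition}

\begin{proposition}\label{prop:lin}
For every $U\in O$, the operators $A_1(U)$ and $A_2(U)$ have maximal
$L^p$-regularity.
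\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmC}]
We shall use \eqref{Cmu} in the expanded form
\begin{equation}\label{exp}
\sigma(q)\Delta\varphi=k-\mu+c_\Gamma(q)\nabla\varphi\cdot\nabla q .
\end{equation}

\emph{Necessity of \eqref{CC}.} Consider a solution in the class \eqref{class}.
The trace theorem and \eqref{emb} give $(\varphi,q)\in C([0,T];Z)$ and
$\ve\in C([0,T];W^1_r)$. In particular $\mu\in C([0,T];L^r)$ and
$\mu(0)=\mu_0$. Lemma \ref{lem:chain}, used with zero shift, gives
$\mu\in W^1_p(0,T;(H^1)')$. From \eqref{exp} and $W^1_r\cdot H^1\subset H^1$ we
get $\mu\in L^p(0,T;H^1)$. Then \eqref{Cphi} shows that
\[
\Lambda\mu=\mu-\dt\varphi-\ve\cdot\nabla\varphi\in L^p(0,T;H^1).
\]
Thus
\begin{equation}\label{mureg}
\mu\in\E^p_T\big((H^1)',H^3_N\big),
\end{equation}
and the trace theorem yields \eqref{CC}.

\emph{Existence.} Assume \eqref{CC}. Then
$U_0=(\ve_0,\mu_0+\lambda\Lambda^{-1}\varphi_0,q_0)\in O$, and Lemma
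\ref{lem:CL} provides a solution $U=(\ve,\nu,q)$ of \eqref{QL}. Put
$\varphi=\Phi(\nu,q)$. Then $(\varphi,q)\in C([0,T];\cU)$,
$\varphi(0)=\varphi_0$, and \eqref{Cmu} holds with
$\mu=\nu-\lambda\Lambda^{-1}\varphi$. By \eqref{weakLip},
\[
\|\varphi(t)-\varphi(s)\|_{H^1}\le C\int_s^t\|\dt(\nu,q)\|_{Y'}\,d\tau
\qquad(s<t),
\]
so $\varphi\in W^1_p(0,T;H^1)$. Hence \eqref{mureg} holds and Lemma
\ref{lem:chain} applies. Since $S$ is injective, \eqref{key} and \eqref{new}
give \eqref{bal}. The pressure is obtained from the Helmholtz decomposition. We
have thus solved \eqref{C}--\eqref{BC}.

It remains to check the regularity of $\varphi$. Dividing \eqref{exp} by
$\sigma(q)$ gives $\Delta\varphi\in L^p(0,T;H^1)$, so
$\varphi\in L^p(0,T;H^3_N)$. By duality, $\Delta_N$ maps $(H^1)'$ boundedly
into $(H^3_N)'$. Also $\ve\cdot\nabla\varphi\in W^1_p(0,T;L^2)$, because both
factors are bounded and lie in this space. Therefore
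$\dt\varphi=\Delta_N\mu-\ve\cdot\nabla\varphi\in W^1_p(0,T;(H^3_N)')$.

\emph{Uniqueness.} Let $(\tilde\ve,\tilde\varphi,\tilde q)$ be another solution
in the class \eqref{class}, and let $[0,t_*]$ be the largest interval on which
it agrees with ours. Suppose that $t_*<T$. By continuity,
$(\tilde\varphi,\tilde q)$ stays in $\cU$ up to some time $t_1>t_*$. By
\eqref{mureg} and Lemma \ref{lem:chain}, the triple
$(\tilde\ve,\tilde\nu,\tilde q)$ belongs to $\E_{t_1}\cap C([0,t_1];O)$ and
solves \eqref{QL}. By Lemma \ref{lem:CL} it equals $U$ on $[0,t_1]$. Applying
$\Phi$ gives $\tilde\varphi=\varphi$ there, which contradicts the choice of
$t_*$.
\end{proof}

\subsection{Local Lipschitz continuity of the coefficients}\label{sec:lip}
\begin{proof}[Proof of Proposition \ref{prop:lip}]
By \eqref{Xg} and Lemma \ref{lem:chart}, the map
$U\mapsto(\ve,\varphi,\nabla\varphi,q)$ is $C^1$ on $O$ with values in $W^1_r$.
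Composition with $C^2$ functions preserves this property. Hence
$\eta(\varphi)$, $m$, $\beta$, $\mathbf T$, and $\ve\cdot\nabla\varphi$ are
locally Lipschitz functions of $U$ with values in $W^1_r\subset H^1$. The same
is true of $\mu=\nu-\lambda\Lambda^{-1}\varphi$ with values in $H^1$.
Consequently $F_1\in L^2_\sigma$ and $\mathbf g\in Y$ are locally Lipschitz.
Since $W^1_r\cdot H^1\subset H^1$, so are $A_1\in\cL(V,L^2_\sigma)$ and
$B\in\cL(H^3_N\times H^2_N,Y)$.

The coefficients $\sigma$, $k_\varphi$, $k_q$, $\sigma'\nabla\varphi$,
$1/\alpha$ in \eqref{S} are $C^1$ functions of $(\varphi,\nabla\varphi,q)$.
They are therefore locally Lipschitz with values in $L^\infty$. Thus
$S\in\cL(Y,Y')$ is locally Lipschitz, and so are the products $SB$ and
$S\mathbf g$.
\end{proof}

\subsection{Linearized System}\label{sec:lin}
\begin{proof}[Proof of Proposition \ref{prop:lin}]
We have $\eta(\varphi)\in C^1(\overline\Omega)$. By Lemma \ref{lem:ell}(ii),
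$A_1(U)$ is an isomorphism $V\to L^2_\sigma$, and its form
$\int_\Omega2\eta(\varphi)D\mathbf u:D\tilde{\mathbf u}\,dx$ is symmetric and
nonnegative. Lemma \ref{lem:sym} applies on $L^2_\sigma$, with the identity in
place of $S$.

For the second block, $S$ is symmetric and coercive by \eqref{S} and Lemma
\ref{lem:chart}. For $x,y\in H^3_N\times H^2_N$,
\[
\langle y,Bx\rangle=\int_\Omega\big(x_1y_1+\nabla x_1\cdot\nabla y_1
+x_2y_2+m\nabla x_2\cdot\nabla y_2\big)\,dx ,
\]
which is symmetric and positive definite. The first entry of $B$ is an
isomorphism $H^3_N\to H^1$. The second is injective, hence an isomorphism
$H^2_N\to L^2$ by Lemma \ref{lem:ell}(i). Lemma \ref{lem:sym} now applies to
$SB$.
\end{proof}

\begin{remark}
Data satisfying \eqref{CC} are dense among those of \cite{AC} in the following
sense. Let $\varphi_0\in H^3_N$ and $q_0\in H^2_N$ satisfy the positivity
conditions. Then $\nu_0=\mu_0+\lambda\Lambda^{-1}\varphi_0\in H^1$, and we may
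choose $\nu_j\in H^3_N$ with $\nu_j\to\nu_0$ in $H^1\subset L^r$. For large $j$
put $\varphi_j=\Phi(\nu_j,q_0)$. The pair $(\varphi_j,q_0)$ satisfies
\eqref{CC}, and \eqref{exp} shows that $\varphi_j\to\varphi_0$ in $H^3_N$.
\end{remark}

\section{The local well-posedness of Model D}\label{sec:D}

Here it is enough to replace $q$ by $\beta$, after which the principal part is
triangular. We need one more standard fact. \emph{If $\Omega$ is of class
$C^4$, $1<p<\infty$, and $a\in C(\overline\Omega)$ is positive, then $-a\Delta$
on $W^2_{p,N}$ and $a\Delta^2$ on $W^4_{p,N}$ have maximal $L^p$-regularity in
$L^p$.} This is a case of \cite[Theorem 8.2]{DHP}; see \cite{AW} for the
fourth-order operator.

\begin{proof}[Proof of Theorem \ref{thmD}]
Since $\beta_q\ge c_g$, we can write $q=Q(\varphi,\beta)$ with $Q\in C^5(\R^2)$
and $Q_\beta>0$. We apply Lemma \ref{lem:CL} to $U=(\ve,\varphi,\beta)$ with
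\[
(X_0^1,X_1^1,p_1)=(L^2_\sigma,V,2),\qquad
(X_0^2,X_1^2,p_2)=(L^p\times L^p,\ W^4_{p,N}\times W^2_{p,N},\ p).
\]
The first trace space is $(H^1_0)^d\cap L^2_\sigma$. As $5<p\le6$,
\begin{equation}\label{embD}
X_\gamma\hookrightarrow(H^1)^d\times W^{4-4/p}_p\times W^{2-2/p}_p
\hookrightarrow(L^p)^d\times\big(W^3_p\cap C^2(\overline\Omega)\big)
\times C^1(\overline\Omega).
\end{equation}
Let $O$ be the open set on which $\rho(\varphi)>0$ in $\overline\Omega$.

\emph{Reformulation.} Elements of $\E^p_T(L^p,W^2_{p,N})$ are bounded together
with their gradients. By the chain rule, if $\varphi$ lies in its class, then
$q$ belongs to this space if and only if $\beta$ does. Applied to any pair with
traces $(\varphi_0,q_0)$, this also shows that $U_0\in O$. We have
$\mu=-\varepsilon\Delta\varphi+\kappa(\varphi,\beta)$ with $\kappa\in C^4$. So
the Neumann conditions become $\dn\varphi=\dn\Delta\varphi=\dn\beta=0$. The
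equation for $\varphi$ implies $\dt\rho+\Div(\rho\ve+\mathbf J)=0$. Let
$S_\rho$ be the inverse of the symmetric coercive operator
$\mathbf u\mapsto\PP(\rho\mathbf u)$ on $L^2_\sigma$. Then \eqref{D} is
equivalent to \eqref{QL} with
\begin{align*}
A_1(U)\mathbf u&=S_\rho\PP\big[-\Div(2\eta D\mathbf u)
 +(\rho\ve+\mathbf J)\cdot\nabla\mathbf u\big],&
F_1(U)&=-\varepsilon S_\rho\PP\Div(\nabla\varphi\otimes\nabla\varphi),\\
A_2(U)&=\begin{pmatrix}\varepsilon m_1\Delta^2&-m_1\kappa_\beta\Delta\\
 0&-m_2Q_\beta\Delta\end{pmatrix},&
F_2(U)&=\begin{pmatrix}R_1-\varepsilon m_1'\nabla\varphi\cdot\nabla\Delta\varphi
 -\ve\cdot\nabla\varphi\\ R_2-\ve\cdot\nabla\beta\end{pmatrix},
\end{align*}
where $R_1,R_2$ are $C^1$ functions of
$(\varphi,\nabla\varphi,\Delta\varphi,\beta,\nabla\beta)$.

\emph{Lipschitz continuity.} By \eqref{embD}, these five arguments depend
linearly and boundedly on $U$ in $L^\infty$, and $\ve$ and
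$\nabla\Delta\varphi$ do so in $L^p$. Hence $\rho\ve+\mathbf J$ is locally
Lipschitz in $L^p\subset L^4$, and $S_\rho$ is locally Lipschitz in
$\cL(L^2_\sigma)$. Since $\nabla\mathbf u\in L^4$ for $\mathbf u\in V$,
H\"older's inequality shows that all $A_j$ and $F_j$ are locally Lipschitz.

\emph{Maximal regularity.} Without the transport term, $-A_1(U)$ generates an
analytic semigroup by Lemmas \ref{lem:sym} and \ref{lem:ell}(ii). The transport
term has relative bound zero, because
$\|\nabla\mathbf u\|_{L^4}\le\theta\|\mathbf u\|_{H^2}
+C_\theta\|\mathbf u\|_{L^2}$ for all $\theta>0$. So $-A_1(U)$ is an analytic
generator as well, and de Simon's theorem applies. For $A_2(U)$, we solve the
second row and then the first, using the fact quoted above.

Lemma \ref{lem:CL} now gives a solution. Any other solution remains in $O$ for
a short time after each instant at which it agrees with this one. Uniqueness
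therefore follows as in Section \ref{sec:proofC}.
\end{proof}

\end{document}
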